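\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Long Gaps for Erd\H{o}s Sieves: Beyond the Chinese Remainder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gap}{gap}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

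\begin{document}

\begin{abstract}
Let $\cb$ be a set of pairwise coprime integers whose reciprocals have a finite sum. The Chinese Remainder Theorem produces long gaps between $\cb$-free numbers, and Erd\H{o}s asked whether, for some $\cb$ of polynomial growth, these are asymptotically the longest ones. We show that they never are. We also show that the largest gap between squarefree numbers below $x$ is at least $(\pi^2/12+c)\log x/\log\log x$ for some $c>0$, which improves the constant obtained by Erd\H{o}s in 1951. The proof draws a covering translate of the sieve at random. Its main new tool is a bound for sets of integers that lie in a short generalized arithmetic progression modulo each of many primes.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how soon a long gap must appear among the integers that survive a sieve.

We call $\cb=\{u_1<u_2<\cdots\}$ an \emph{Erd\H{o}s set} if the $u_i$ are pairwise coprime integers larger than $1$ with $\sum 1/u_i<\infty$. The $\cb$-free numbers $a_1<a_2<\cdots$ are the positive integers divisible by no $u_i$, and they have density $\delta_\cb=\prod(1-1/u_i)$. We put
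$$\gap_\cb(x)=\max_{a_k<x}(a_{k+1}-a_k),\qquad t_x=\max\{t:u_1\cdots u_t\le x\}.$$
Let the first few moduli remove their multiples from an interval, and give each remaining position a modulus of its own. The Chinese Remainder Theorem then shows that
\begin{equation}\label{eq:crt}
\gap_\cb(x)\ge(1-o(1))\,t_x/\delta_\cb .
\end{equation}
Erd\H{o}s \cite{E81} called $\cb$ \emph{good} if \eqref{eq:crt} is an asymptotic equality, and asked whether a good set can have polynomial growth. This is the first question of Problem 1101 in \cite{Bloom}. We show in Section 5 that the answer is no.

\begin{theorem}\label{thm:good}
Let $\cb$ be an Erd\H{o}s set with $u_n\le n^{O(1)}$ for $n\ge2$. Then
$$\limsup_{x\to\infty}\frac{\gap_\cb(x)}{t_x/\delta_\cb}>1 .$$
\end{theorem}

When $\cb$ consists of the $k$-th powers of the primes, the gain holds for all large $x$.

\begin{theorem}\label{thm:sqfree}
For every $k\ge2$ there is $c_k>0$ such that, for all large $x$, some gap between consecutive $k$-free numbers starts below $x$ and has length at least
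$$\Big(\frac{\zeta(k)}{k}+c_k\Big)\frac{\log x}{\log\log x}.$$
In particular, for squarefree numbers the constant exceeds $\pi^2/12$.
\end{theorem}

For squarefree numbers, \eqref{eq:crt} goes back to Erd\H{o}s \cite{E51}, who remarked that any improvement of the constant seemed extremely hard. The constant is printed there as $\pi^2/6$, but Grimmett \cite{Grimmett} pointed out that the argument gives $\pi^2/12$. Grimmett also observed that permuting the primes produces very many gaps, and that $\pi^2/6$ would follow if these were evenly spread. Recently Jiang \cite{Jiang} refined Grimmett's estimate for the density of long gaps (see also Cellarosi \cite{Cellarosi}), and showed that bounding the least solution of a covering by its modulus cannot pass $\pi^2/12$. We know of no earlier result that passes it. Theorem \ref{thm:sqfree} disproves the upper bound suggested in \cite{E51} when this is read with $\pi^2/12$, as it is in \cite{Grimmett}. Our $c_2$ is very small, and we do not reach the expected constant $\pi^2/6$.

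Our problem can be restated in the setting of Ara\'ujo \cite{part2}. There the translates $R(g)$ of a sieve $R$ are indexed by the points of the compact group $G_R=\prod\z/u_i\z$, shifting the free set corresponds to rotating $g$, and translates with a desired property are found by drawing $g$ at random. In this language, a gap of length $H$ after $n$ is a visit, at time $n$, of the orbit of $0$ to the set of translates that cover $[1,H]$. We draw the first $t$ coordinates of such a translate at random, by permuting the positions assigned to the moduli, and delay the resulting time by a random number of periods. We show that this time is equidistributed modulo more new moduli than the delay alone could account for.

The obstructions to equidistribution are certain frequencies which we call resonances. If every choice of new moduli had one, there would be a large set of integers lying in a short progression modulo each of many primes. Theorem \ref{thm:prog} shows that no such set exists, in a range where the larger sieve \cite{Gallagher} says nothing.

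The proof of Theorem \ref{thm:prog} draws on Castelnuovo's principle that points imposing few conditions on forms lie on a variety of small dimension \cite{Harris}, on its analogue for codes \cite{MZ}, and on the determinant method \cite{BP,HB}. Elsewhere we use Terracini's tangent space argument, the pinning argument of \cite{Montanari}, a lift to characteristic zero in the spirit of \cite{Grosu}, and Fourier estimates for permutations similar to those of \cite{EMM}. We prove the versions that we need. The one deep result that we quote is the reverse Minkowski theorem \cite{RSD}.

There are four further sections. Section 2 collects facts about lattices and algebraic points. Section 3 proves Theorem \ref{thm:prog}, and Section 4 uses it to find moduli without resonances. In Section 5 we construct the gaps.

\section{Preliminaries}

Throughout, $t$ tends to infinity along some sequence of integers, and statements involving $t$ are claimed for large $t$. A quantity is \emph{fixed} if it does not depend on $t$, and implied constants may depend on fixed quantities. We write $\lg$ for the logarithm \emph{to base $t$}, $\|\cdot\|$ for the distance to the nearest integer, $\T=\mathbb{R}/\z$ and $e(x)=e^{2\pi ix}$.

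A finite set $\Omega$ is \emph{ample} if $|\Omega|=t^{1+o(1)}$ and $|\Omega|/t$ grows faster than every power of $\log t$. A subset of relative size $(\log t)^{-O(1)}$ of an ample set is ample. We will use Ruzsa's covering lemma \cite[Lemma 2.14]{TV}: if $X,Z$ are finite non-empty subsets of an abelian group, then $X$ is covered by at most $|X+Z|/|Z|$ translates of $Z-Z$.

\subsection{Lattices}

A lattice $\Lambda$ is a discrete subgroup of a Euclidean space, with norm $|\cdot|$, covolume $\det\Lambda$ in its span, and dual $\Lambda^*$. Sublattices may have any rank, and $\det\{0\}=1$. The quotient by a primitive sublattice is identified with the orthogonal projection. We write $\Lambda(R)=\{x\in\Lambda:|x|\le R\}$. For $w>0$ put
$$\phi_w(A)=\lg\frac{w^{\rk A}}{\det A},\qquad \Phi_w(\Lambda)=\max_{A\subset\Lambda}\phi_w(A).$$
We have $\det(A+A')\det(A\cap A')\le\det A\det A'$, so the sublattices attaining the maximum are closed under addition. The largest of them is primitive, and we denote it by $\Lambda[w]$. These sublattices form the canonical filtration of Stuhler and Grayson \cite{Grayson}.

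\begin{lemma}\label{lm:HN}
Let $A,A'$ be sublattices of $\Lambda$.
\begin{enumerate}
\item $\Phi_w(A)+\Phi_w(A')\le\Phi_w(A+A')+\Phi_w(A\cap A')$, and $0\le\Phi_w(\Lambda)-\Phi_w(A)\le\lg[\Lambda:A]$.
\item Quotients of $\Lambda[w]$ of rank $r$ have determinant at most $w^r$. Sublattices of $\Lambda/\Lambda[w]$ of rank $r\ge1$ have determinant greater than $w^r$.
\item A homomorphism $\Lambda\to\Lambda'$ of operator norm at most $C$ maps $\Lambda[w]$ into $\Lambda'[Cw]$.
\item $\Phi_w(\Lambda)$ is piecewise linear in $\lg w$, with slope $\rk\Lambda[w]$.
\item $\Phi_{1/w}(\Lambda^*)=\Phi_w(\Lambda)-\phi_w(\Lambda)$.
\item If $\Lambda=\Lambda[w]$ has bounded rank, then it has a basis of vectors of norm $O(w)$, and $|\Lambda(R)|\ll R^{\rk\Lambda}/\det\Lambda$ for $R\ge w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the determinant inequality to $A[w]$ and $A'[w]$, and consider $A\cap\Lambda[w]$. Parts (2) and (4) follow from the definition. In (3), if the image of $\Lambda[w]$ in $\Lambda'/\Lambda'[Cw]$ has rank $r$, then its determinant is at most $(Cw)^r$, so $r=0$. For (5), the annihilator in $\Lambda^*$ of a primitive $A$ has determinant $\det A/\det\Lambda$. In (6), the last successive minimum is comparable to the determinant of a quotient of rank one, so it is $O(w)$, and we use a reduced basis.
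\end{proof}

Let $\rho_w(X)=\sum_{x\in X}\exp(-\pi|x|^2/w^2)$. For $\Lambda$ of rank $n$, Poisson summation gives $\rho_w(\Lambda)=w^n(\det\Lambda)^{-1}\rho_{1/w}(\Lambda^*)$. It also gives $\rho_w(\Lambda+x)\le\rho_w(\Lambda)$, $\rho_{Cw}(\Lambda)\le C^n\rho_w(\Lambda)$ for $C\ge1$, and, for every unit vector $v$ and $C\ge 0$,
\begin{equation}\label{eq:tail}
\rho_w(\{x\in\Lambda:|\langle x,v\rangle|\ge Cw\})\le2e^{-\pi C^2}\rho_w(\Lambda)
\end{equation}
(see \cite{Ban}). Regev and Stephens-Davidowitz \cite{RSD} proved the following.

\begin{theorem}\label{thm:RM}
Let $\Lambda$ have rank at most $n$, and put $\tau=10(\log n+2)$. If every sublattice of $\Lambda$ has determinant at least $1$, then $\rho_{1/\tau}(\Lambda)\le3/2$.
\end{theorem}

Given a homomorphism $\varphi$ from $\Lambda$ to an abelian group, we define
$$I_w(\Lambda,\varphi)=\Phi_w(\Lambda)-\Phi_w(\ker\varphi).$$
This measures the image of a ball.

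\begin{lemma}\label{lm:count}
If $\rk\Lambda=O(t)$ and $R=wt^{1/2+o(1)}$, then
$$\lg\rho_w(\Lambda)=\Phi_w(\Lambda)+o(t),\qquad \lg|\varphi(\Lambda(R))|=I_w(\Lambda,\varphi)+o(t).$$
\end{lemma}

\begin{proof}
Let $V=\Lambda[w]$. Poisson summation gives $\rho_w(V)\ge t^{\Phi_w(\Lambda)}$. By Lemma \ref{lm:HN}(2), Theorem \ref{thm:RM} applies to $wV^*$ and to $w^{-1}(\Lambda/V)$. Hence
$$\rho_w(\Lambda)\le\rho_{\tau w}(V)\,\rho_w(\Lambda/V)\le\tfrac94\,\tau^{\rk\Lambda}\,t^{\Phi_w(\Lambda)},$$
which proves the first estimate. Multiplying $w$ by $t^{o(1)}$ changes $\Phi_w$ by $o(t)$. By \eqref{eq:tail} for an orthonormal basis,
$$\tfrac12\rho_{w/\log^2t}(\Lambda)\le|\Lambda(w\sqrt t)|\le e^{\pi t}\rho_w(\Lambda).$$
So $\lg|\Lambda(R)|=\Phi_w(\Lambda)+o(t)$. Finally, with $K=\ker\varphi$, we have $|\Lambda(R)|/|K(2R)|\le|\varphi(\Lambda(R))|\le|\Lambda(2R)|/|K(R)|$.
\end{proof}

\subsection{Algebraic Points}

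A \emph{form} is a homogeneous polynomial.

\begin{lemma}\label{lm:lift}
Given $d\ge1$ and $F:\mathbb{N}\to\mathbb{N}$, there is $M$ with the following property. Let $\ell\ge2$, let $p>\ell^M$ be prime, and let $\beta\in\F_p^d\setminus\{0\}$. Then there are $m\le M$ and $P\in\overline{\q}^d\setminus\{0\}$ such that
\begin{enumerate}
\item the coordinates of $P$ are integers of a number field of degree at most $m$, and all their conjugates have absolute value at most $\ell^m$;
\item every integer form of degree at most $F(m)$, with coefficients bounded by $\ell^{F(m)}$, that vanishes at $\beta$ also vanishes at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, take a counterexample for each $M$ and form their ultraproduct along a non-principal ultrafilter. Let $Z$ be the ring of nonstandard integers bounded by a standard power of $\ell$. It embeds in the ultraproduct of the fields $\F_p$, and so does its field of fractions $K$. The forms over $K$ that vanish at $\beta$ generate an ideal which does not contain a power of every variable, since $\beta\ne0$. By the Nullstellensatz, this ideal has a zero $P\ne0$ in a finite extension $K(\vartheta)$. After scaling, $\vartheta$ has a monic minimal polynomial $f\in Z[X]$, and the coordinates of $P$ are given by polynomials $P_i\in Z[X]$ of smaller degree.

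For almost every index, $f$ is an integer polynomial with distinct roots, and the $P_i$ do not all vanish at one of these roots. This gives a point satisfying (1) for some standard $m$. In the ultraproduct, $f$ divides $Q(P_1,\dots,P_d)$ for every form $Q$ as in (2). By \L o\'s's theorem the same holds for almost every index, and so for some $M\ge m$. This is a contradiction.
\end{proof}

\section{Sieving by Progressions}

In this section we bound sets of integers that lie in a short generalized progression modulo many primes. Such a set gives a space of functions on the primes whose products span few dimensions. We first show that a space of this kind degenerates $2$-adically on a fairly large subset.

\subsection{Spaces with Few Products}

We start over a finite field. The rank of a set of vectors is the dimension of its span.

\begin{lemma}\label{lm:few}
Let $\cp$ be a set of non-zero, pairwise non-proportional vectors in $\F_q^n$. Suppose that the space $\mathcal F$ of functions on $\cp$ spanned by the forms of degrees $1,\dots,(q-1)r+1$ has dimension at most $h$. Then all but at most $2h$ elements of $\cp$ lie in a subspace of dimension at most $(16/17)^rh$.
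\end{lemma}

\begin{proof}
We first show that if $B$ is a maximal independent subset of $C\subset\cp$, then some linear form $v$ satisfies
\begin{equation}\label{eq:split}
\rk(C\cap\{v=0\})+\rk(C\cap\{v\ne0\})\ge\rk C+\tfrac18\rk(C\setminus B).
\end{equation}
Take $s=\rk(C\setminus B)$ independent vectors in $C\setminus B$. Each has at least two non-zero coordinates in the basis $B$. Let $I$ be a uniformly random subset of $B$, and let $v$ be zero on $I$ and uniformly random on $B\setminus I$. The projections of the $s$ vectors to the coordinates in $I$ have expected rank at least $s/2$. On average at most $s/4$ of the vectors are supported in $I$, and each of the others has $v\ne0$ with conditional probability at least $1/2$. So the projections of those with $v\ne0$ have expected rank at least $s/8$. The left side of \eqref{eq:split} is at least $|B|$ plus this rank, which proves the claim.

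Choose $\cq\subset\cp$ minimizing $2\dim(\mathcal F|_\cq)+|\cp\setminus\cq|$. Then $|\cp\setminus\cq|\le2h$. Moreover, for every $Z\subset\cq$, the elements of $\mathcal F|_\cq$ supported on $Z$ form a space of dimension at most $|Z|/2$.

Starting from $\Pi_0=\{\cq\}$, we obtain the partition $\Pi_{i+1}$ by choosing a maximal independent subset $B_C$ of each $C\in\Pi_i$ and splitting $C$ as in \eqref{eq:split}. Let $R_i=\sum_{C\in\Pi_i}\rk C$. The indicator of $\{v\neq0\}$ is $v^{q-1}$. So for $i\le r$, the functions that are linear on each part of $\Pi_i$ form a subspace of $\mathcal F|_\cq$ of dimension $R_i$. Among these, the ones supported on $Z=\bigcup B_C$ have dimension $R_i-\sum_C\rk(C\setminus B_C)$, which is therefore at most $R_i/2$. Hence $R_{i+1}\ge\frac{17}{16}R_i$. As $R_0=\rk\cq$ and $R_r\le h$, we are done.
\end{proof}

Let $E$ be a finite extension of $\q_2$, with ring of integers $\co$, uniformizer $\pi$ and residue field $\F_q$. For a finite set $\Omega$ and a submodule $V\subset\co^\Omega$, let $V^k$ be the $E$-span of the pointwise products of $k$ elements of $V$.

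\begin{lemma}\label{lm:local}
Given $E$, $a\ge1$ and $\eta>0$, there are $k_0$ and $A$ with the following property. Let $i\ge2$ and $D\ge i^A$, and suppose that $\dim V^k\le(2k)^aD$ for $1\le k\le k_0$. Then there is $\Omega'\subset\Omega$ with $|\Omega'|\ge i^{-A}|\Omega|$ such that the image of $V$ in $(\co/\pi^i)^{\Omega'}$ has at most $q^{2\eta Di}$ elements.
\end{lemma}

\begin{proof}
Choose $r\ge1$ so that $k_0=(q-1)r+1$ satisfies $(16/17)^r(2k_0)^{a+1}\le\eta$, and put $h=(2k_0)^{a+1}D$. Let $\cm_0=\mathrm{Hom}(V,\co)$, and let $P_j\in\cm_0$ be evaluation at $j$. By the Smith normal form, the image in the statement has the same size as the submodule of $\cm_0/\pi^i\cm_0$ generated by the $P_j$ with $j\in\Omega'$.

We try to construct modules $\cm_0\supset\dots\supset\cm_i$ of full rank and sets $\Omega=\Omega_0\supset\dots\supset\Omega_i$ such that $P_j\in\cm_s$ for $j\in\Omega_s$. At stage $s$, reduce these $P_j$ to $\cm_s/\pi\cm_s$. The forms of degree $k$ give a space of functions on $\Omega_s$ of dimension at most $\dim V^k$. By Lemma \ref{lm:few}, the reductions lie in the union of a subspace $W$ of dimension at most $\eta D$ and at most $2h$ lines. Call one of these lines \emph{heavy} if at least $|\Omega|/(4hi)$ indices have a non-zero reduction on it.

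Suppose that the heavy lines span at most $\eta D$ dimensions. We discard the at most $|\Omega|/(2i)$ indices with a non-zero reduction on the other lines, and let $\cm_{s+1}$ be the preimage of the span of $W$ and the heavy lines. Then $[\cm_{s+1}:\pi\cm_s]\le q^{2\eta D}$. If this happens at every stage, then $[\cm_i:\pi^i\cm_0]\le q^{2\eta Di}$, and we take $\Omega'=\Omega_i$.

Otherwise, at some stage $\cm_s$ has a basis $e_1,e_2,\dots$ whose first $N>\eta D$ elements reduce to generators of heavy lines. Let $X_1,X_2,\dots$ be the coordinates. The quadratic forms over $\co$ vanishing at all $P_j$, $j\in\Omega_s$, form a saturated submodule $\mathcal I$. So its reduction $\overline{\mathcal I}$ has codimension at most $4^aD$. Write $Q(x,y)=Q(x+y)-Q(x)-Q(y)$, and for $\alpha\le N$ let
$$T_\alpha=\{x\in\cm_s/\pi\cm_s:Q(e_\alpha,x)=0\text{ for all }Q\in\overline{\mathcal I}\}.$$
Take $S\subset\{1,\dots,N\}$ and consider the forms $Q=\sum_{\alpha\in S}X_\alpha L_\alpha$, where each $L_\alpha$ is linear in the coordinates outside $S$. We have $Q(e_\alpha,x)=L_\alpha(x)$ for $\alpha\in S$, so $Q\in\overline{\mathcal I}$ forces each $L_\alpha$ to vanish on $T_\alpha$. Hence the projections of the $T_\alpha$, $\alpha\in S$, to the coordinates outside $S$ have total dimension at most $4^aD$. Averaging over $S$ gives $\sum_\alpha(\dim T_\alpha-1)\le4^{a+1}D$. So at least half of the $\alpha$ satisfy $\dim T_\alpha\le n:=\lceil2\cdot4^{a+1}/\eta\rceil+2$.

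Fix such an $\alpha$. Up to a unit, a point $P_j$ with non-zero reduction on this line equals $e_\alpha+x$, where $X_\alpha(x)=0$ and $x\equiv0\bmod\pi$. It satisfies
$$Q(e_\alpha,x)=-Q(e_\alpha)-Q(x)\qquad(Q\in\mathcal I),$$
and in particular $\pi\mid Q(e_\alpha)$. By the definition of $T_\alpha$, there are integral coordinates $(y,z)$ on $\{X_\alpha=0\}$ such that $y$ has at most $n$ entries and each entry of $z$ has the form $Q(e_\alpha,x)$ with $Q\in\mathcal I$. Thus $z=G(y,z)$, where each entry of $G$ is a quadratic form plus a constant divisible by $\pi$. Put $z_0=0$ and $z_{k+1}(y)=G(y,z_k(y))$. By induction $z\equiv z_k(y)\bmod\pi^{k+1}$. So modulo $\pi^i\cm_s$, the point $e_\alpha+x$ is a polynomial in $y$ whose coefficients lie in $\cm_s$ and do not depend on $j$. Monomials of degree at least $i$ vanish modulo $\pi^i$. Hence all these points lie, modulo $\pi^i\cm_0$, in a module with $i^n$ generators.

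We choose $\lfloor\eta D/(2i^n)\rfloor$ such values of $\alpha$, and let $\Omega'$ consist of the indices with non-zero reduction on their lines. Then $|\Omega'|\gg|\Omega|/i^{n+1}$, and the points generate at most $q^{\eta Di}$ elements of $\cm_0/\pi^i\cm_0$.
\end{proof}

\subsection{Integers in Many Progressions}

We can now prove the main result of this section.

\begin{theorem}\label{thm:prog}
For every integer $d\ge0$ and every $\delta>0$ there is $\eps_0(d,\delta)>0$ with the following property. Let $D\asymp t$ be an integer, and let $\ell\le t^{\eps_0}$ satisfy $\lg\ell\gg1$. Let $\cp$ be an ample set of primes $p\ge\sqrt t$, and let $\cn\subset\z$ have diameter at most $t^{D/2}$. Suppose that for every $p\in\cp$ there is $\beta_p\in\F_p^d$ with
$$\cn\bmod p\subset\{x\cdot\beta_p:x\in\z^d\cap[-\ell,\ell]^d\}.$$
Then $|\cn|\le\ell^{\delta D}$.
\end{theorem}

\begin{proof}
We use induction on $d$. If $d=0$, then $|\cn|\le1$. Let $d\ge1$. We may assume that every $\beta_p$ is non-zero.

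For $m\ge1$, let $E$ be the compositum of the finitely many extensions of $\q_2$ of degree at most $m$. A non-zero algebraic integer divides its norm. So there is $C_m$ such that, with $i=\lceil C_m\log\ell\rceil$, no non-zero algebraic integer in $E$ of degree at most $m$ with conjugates bounded by $\ell^{m+2}$ is divisible by $\pi^i$. Choose a fixed $\eta>0$ with $q^{2\eta i}\le\ell^{\delta/3}$. Let $k_0$ be given by Lemma \ref{lm:local} with $a=d+1$, and set $F(m)=5k_0$. Let $M$ be given by Lemma \ref{lm:lift}, and take
$$\eps_0(d,\delta)<\min\big(1/(2M),\,1/(2d),\,\eps_0(d-1,\delta/2)\big).$$
Lemma \ref{lm:lift} gives a point $P_p$ for each $\beta_p$. After passing to an ample subset of $\cp$, the value of $m$ is the same for all $p$. We embed each $P_p$ in $\co^d$.

Put $Y=t^{D/2}$. Let $\Lambda_k$ be the lattice of tuples $(n,(Q_p)_{p\in\cp})$, where $n\in\z$ and the $Q_p$ are integer forms of degree $k$ in $d$ variables with $Q_p(\beta_p)\equiv n\bmod p$. The square of the norm is $n^2/Y^{2k}$ plus the sum of the squares of all coefficients. Each $n\in\cn$ gives a vector $x(n)\in\Lambda_1$ with coefficients bounded by $\ell$.

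Differences of these vectors have squared norm $O(\ell^2|\cp|)$. By Theorem \ref{thm:RM}, the quotient $\Lambda_1/\Lambda_1[\ell^2]$ contains at most $\exp(t^{1+o(1)}/\ell^2)=e^{o(t)}$ vectors of this size. So at the cost of a factor $e^{o(t)}$ in $|\cn|$, we may assume that all differences $x(n)-x(n')$ lie in $\Lambda_1[\ell^2]$. Multiplication by such a difference maps $\Lambda_k$ to $\Lambda_{k+1}$ with operator norm at most $2d\ell$. By Lemma \ref{lm:HN}(3), products of $k$ differences lie in $A=\Lambda_k[\ell^{2k}]$.

Let $k\le k_0$. We bound the rank of $A$ under the evaluation map $(n,(Q_p))\mapsto(Q_p(P_p))_p$. Take $J\subset\cp$ with $|J|=kD$. Let $A'\subset A$ be the kernel of the projection to $(n,(Q_p)_{p\in J})$. Its corank $c$ is at most $(2k)^dD/2+1$. In the image of this projection, the forms range over an integer lattice. If they all vanish, then $n$ is divisible by $\prod_{p\in J}p\ge Y^k$. Hence $\det(A/A')\ge1$. Now let $A''=A'[\ell^{4k}]$ and $c'=\rk(A'/A'')$. Lemma \ref{lm:HN}(2) gives
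$$\ell^{4kc'}\le\det(A'/A'')\le\det(A/A'')\le\ell^{2k(c+c')},$$
so $c'\le c$. Let $K_p$ be the lattice of forms of degree $k$ that vanish at $\beta_p$. The $p$-th component maps $A'$ to $K_p$, so it maps $A''$ to $K_p[\ell^{4k}]$. By Lemma \ref{lm:HN}(6), the latter is spanned by forms with coefficients bounded by $\ell^{5k}$, and these vanish at $P_p$. So evaluation kills $A''$, and the image of $A$ has rank at most $2c\le(2k)^{d+1}D$.

We may therefore apply Lemma \ref{lm:local} to the module $V\subset\co^\cp$ generated by the evaluations of the differences. We obtain an ample $\cp'\subset\cp$ and, by the pigeonhole principle, a set $\cn'\subset\cn$ with $|\cn'|\ge\ell^{-\delta D/3}|\cn|$ whose differences evaluate to $0$ modulo $\pi^i$ on $\cp'$. By the choice of $i$, they evaluate to exactly $0$.

Fix $n_0\in\cn'$ and $p\in\cp'$. The $p$-th components of the vectors $x(n)-x(n_0)$, $n\in\cn'$, lie in $[-2\ell,2\ell]^d$. They vanish at $P_p\ne0$, so they do not span $\q^d$. By Cramer's rule they satisfy a non-trivial integer linear relation with coefficients bounded by $d!(2\ell)^{d-1}<p$. This relation eliminates one coordinate modulo $p$. So $\cn'-n_0$ satisfies the hypothesis on $\cp'$ with $d-1$ and $2\ell$, and $|\cn'|\le(2\ell)^{\delta D/2}$. The original set had at most $e^{o(t)}\ell^{\delta D/3}(2\ell)^{\delta D/2}\le\ell^{\delta D}$ elements.
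\end{proof}

\section{Moduli without Resonances}

Fix $\theta\ge1$ and an integer $\kappa\ge1$, and put
$$\eta=\frac1{1000\kappa\theta},\qquad m=\lfloor\eta t\rfloor,\qquad Y=\lceil t^{\theta m}\rceil,\qquad b=\Big\lfloor\frac t{3\kappa}\Big\rfloor .$$
Let $\Omega$ be an ample set of pairwise coprime integers of size $t^{\theta+o(1)}$, none with a prime factor below $\sqrt t$. For $J\subset\Omega$ we write $U_J=\prod_{u\in J}u$. Let $M\le t^{(\theta+o(1))t}$ be a positive integer coprime to $U_\Omega$.

\begin{definition}
A \emph{frame} is a vector $g\in\z^b$ with $|g_l|\le tM$ such that $\sum h_lg_l\equiv0\bmod M$ has no non-zero integer solution with all $|h_l|\le t^{0.6}$. A \emph{resonance} of $J$ with $g$ is a number $\xi\in U_J^{-1}\z\setminus\z$ such that
$$\|\xi M\|\le t^{-0.55}/Y\qquad\text{and}\qquad\|\xi g_l\|\le t^{-0.55}\quad(1\le l\le b).$$
\end{definition}

The first condition alone rules out resonances when $U_J\le Y$, which allows about $m$ moduli. The objective of this section is to gain a constant factor.

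\begin{theorem}\label{thm:res}
There is $c=c(\theta,\kappa)\in(0,\eta]$ such that, given any $\kappa$ frames, some $J\subset\Omega$ with $|J|=m+\lfloor ct\rfloor$ has no resonance with any of them.
\end{theorem}

We choose the constants first. Put $c_1=1/(1000\kappa)$ and $d=\lceil2000\theta\rceil$. Fix $\eps>0$ with $\eps<c_1/(10\theta d)$ and $2\eps\le\eps_0(d,1/(20\theta))$. Then let
$$\zeta_{d+1}=\eps,\qquad\zeta_i=\frac{\eps\,\zeta_{i+1}}{16\theta(d+3)}\quad(0\le i\le d),\qquad\omega=\frac{\zeta_0}{100},$$
$$r=\lceil4\theta/\omega\rceil,\qquad N=\lceil20\theta r/\omega\rceil,\qquad c=\frac{\eta}{4^{N+1}r},\qquad s_0=\lfloor ct\rfloor .$$
For the rest of this section we assume that every $J$ of size $m+s_0$ has a resonance with one of the frames, and derive a contradiction.

\subsection{The Size of the Images}

To a frame $g$ we attach the lattice $\Lambda=\z^b\times\z$, with $|(h,y)|^2=|h|^2+y^2/Y^2$, and the map
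$$\nu(h,y)=\sum_lh_lg_l+My .$$
Let $\nu_J$ be its reduction modulo $U_J$, and $\Lambda_J=\ker\nu_J$. We write $\nu_u$ when $J=\{u\}$. We always take $w\in[t^{0.01},t^{0.02}]$. Then $\Lambda=\Lambda[w]$, we have $\Phi_w(\Lambda)=b\lg w+\theta m+o(t)$, and $\nu$ is injective on $\Lambda(w\sqrt t)$.

Let $f_w(k)$ be the mean of $I_w(\Lambda,\nu_J)$ over all $J$ of size $k$, and let $\psi_w(k)=f_w(k+1)-f_w(k)$. By Lemma \ref{lm:HN}(1), $I_w(\Lambda,\nu_J)$ is submodular in $J$. So $\psi_w$ is non-increasing, with values in $[0,\theta+o(1)]$.

\begin{lemma}\label{lm:slope}
For one of the frames, $c_1\le\psi_w(k)\le\theta-c_1$ for all $w$ and all $k\in[m+2s_0,2m]$.
\end{lemma}

\begin{proof}
If $|J|=2t$, then $\nu_J$ is injective on $\Lambda(w\sqrt t)$. By Lemma \ref{lm:count}, $f_w(2t)\ge b\lg w+\theta m-o(t)$, while $f_w(2m)\le2\theta m+o(t)$. So $\psi_w(2m)\ge(b\lg w-\theta m-o(t))/(2t)\ge c_1$ for every frame.

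Since $\nu_J$ is surjective, Lemma \ref{lm:HN}(5) shows that
$$G_w(J):=\lg U_J-I_w(\Lambda,\nu_J)=\Phi_{1/w}(\Lambda_J^*).$$
This is non-negative, non-decreasing in $J$ and non-increasing in $w$. Take $w=t^{0.02}$, and suppose that $J$ has a resonance $\xi$ with $g$. Reducing $(\xi g_1,\dots,\xi g_b,\xi M)$ modulo $1$ gives $\alpha\in\Lambda_J^*$ with $|\alpha|\le t^{-0.05}$. Choose $u\in J$ sharing a factor with the denominator of $\xi$, and put $J'=J\setminus\{u\}$. The last coordinate shows that $\alpha$ has order at least $\sqrt t$ modulo $\Lambda_{J'}^*$. So adjoining $\alpha$ to $\Lambda_{J'}^*[1/w]$ either divides the determinant by at least $\sqrt t$, or raises the rank by one and multiplies the determinant by at most $|\alpha|$. In both cases $G_w(J)\ge G_w(J')+0.03$.

Every $J$ of size at least $m+s_0$ has a resonance with some frame. By induction, the sum of $G_w(J)$ over the frames is at least $0.03s_0$ when $|J|=m+2s_0$. So for one of the frames, and all $w\le t^{0.02}$,
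$$f_w(m+2s_0)\le\theta(m+2s_0)-0.03s_0/\kappa+o(t).$$
The vectors $(0,y)$ with $|y|\le Y$ show that $f_w(m)\ge\theta m-o(t)$. Hence $\psi_w(m+2s_0)\le\theta-0.015/\kappa+o(1)$.
\end{proof}

We fix this frame. Next we add together several of the lattices $\Lambda_J$. This greatly enlarges the image under $\nu$, but barely changes the image modulo a new element of $\Omega$.

\begin{lemma}\label{lm:extend}
There are $w$, a number $\psi\in[c_1,\theta-c_1]$, an integer $D\asymp t$, a set $F\subset\Omega$ with $2tY/U_F\le t^{\theta D}$, a lattice $A'$ of rank $O(t)$, and a homomorphism $A'\to\Lambda_F$ of bounded norm, through which we regard $\nu$ as a map on $A'$, such that
\begin{equation}\label{eq:big}
I_w(A',\nu)\ge b\lg w+D(\psi-\omega),
\end{equation}
and at least $|\Omega|/2$ elements $u\in\Omega\setminus F$ satisfy
\begin{equation}\label{eq:small}
I_w(A',\nu_u)\le\psi+\zeta_0,\qquad \rk A'[w]-\rk(A'\cap\ker\nu_u)[w]\le d .
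\end{equation}
\end{lemma}

\begin{proof}
Let $\lg w$ be uniform on $[0.01,0.02]$. By telescoping, some $s=2\cdot4^as_0$ with $0\le a<N$ satisfies
$$\E_w\big(\psi_w(m+s)-\psi_w(m+4s)\big)\le\omega/(10r).$$
Put $D=rs$ and $\psi=\psi_w(m+s)$. Note that $4s\le D\le m$. Independently of $w$, choose at random a set $J\subset\Omega$ of size $m+2s$, disjoint subsets $J_1,\dots,J_r\subset J$ of size $s$, a set $J'\subset\Omega\setminus J$ of size $s$, and $u\in\Omega\setminus(J\cup J')$. Define
$$F=J\setminus\bigcup_iJ_i,\qquad A=\bigoplus_{i=1}^r\Lambda_{J\setminus J_i},\qquad A'=A\cap\ker\nu_{J'},$$
where $A$ maps to $\Lambda_F$ by adding the components. We have $\lg(Y/U_F)=\theta(D-2s)+o(t)$.

By Lemma \ref{lm:HN}(3) and (4), the difference of ranks in \eqref{eq:small} is non-negative, and it is the derivative of $I_w(A',\nu_u)\in[0,\lg u]$ with respect to $\lg w$. So its mean is at most $100\theta+o(1)$, and it exceeds $d$ with probability at most $0.1$. Also, with probability at least $0.9$,
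$$\psi-\omega/r\le\psi_w(k)\le\psi\qquad(m+s\le k\le m+4s).$$
We condition on such a $w$, and write $B_0=\Lambda_J(w\sqrt t)$ and $B_i=\Lambda_{J\setminus J_i}(w\sqrt t)$. We will use Lemma \ref{lm:count} repeatedly.

For $x_i\in B_i$, the sum $\sum_{i\ge1}\nu(x_i)$ determines each $\nu_{J_i}(x_i)$. Let $x_1$ range over $B_1$, and for $i\ge2$ let $x_i$ range over one preimage of each element of $\nu_{J_i}(B_i)$. The sums are then distinct, so
$$I_w(A,\nu)\ge\Phi_w(\Lambda_{J\setminus J_1})+\sum_{i\ge2}\big(\Phi_w(\Lambda_{J\setminus J_i})-\Phi_w(\Lambda_J)\big)-o(t).$$
Replacing one element of a set $T$ changes $\Phi_w(\Lambda_T)$ by $O(1)$. By Azuma's inequality, with probability $1-o(1)$ every term is within $o(t)$ of its mean. Passing from $A$ to $A'$ loses at most $\lg U_{J'}$, and we get
$$I_w(A',\nu)\ge b\lg w-2\theta s+(r-1)s(\psi-\omega/r)-o(t).$$
This implies \eqref{eq:big}, since $r\omega\ge4\theta>3\theta+\omega$.

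Let $T$ be any set of $D$ moduli outside $J$. A value of $\nu$ on $A'(w\sqrt t)$ equals $\nu(h,y)$, where $|y|\le tY$ and there are $t^{b\lg w+o(t)}$ possibilities for $h$. It is divisible by $U_F$, and $U_FU_T>2tY$. So it is determined by $h$ and its residue modulo $U_T$. By submodularity,
$$I_w(A',\nu)\le b\lg w+\sum_{u'\in T}I_w(A',\nu_{u'})+o(t).$$
When \eqref{eq:big} holds, fewer than $D$ moduli $u'\notin J$ can therefore have $I_w(A',\nu_{u'})<\psi-2\omega$. So $I_w(A',\nu_u)\ge\psi-2\omega$ with probability $1-o(1)$.

For the upper bound, put $X_i=\nu_{J'}(B_i)$. Ruzsa's covering lemma gives
$$|X_1+\dots+X_r|\le|\nu_{J'}(\Lambda_J(2rw\sqrt t))|\prod_{i=1}^r\frac{|X_i+X_0|}{|X_0|}.$$
Since $B_0\subset B_i$, it follows that
$$I_w(A,\nu_{J'})\le I_w(\Lambda_J,\nu_{J'})+\sum_{i=1}^r\big(I_w(\Lambda_{J\setminus J_i},\nu_{J'})-I_w(\Lambda_J,\nu_{J'})\big)+o(t).$$
The right side has mean at most $s(\psi+\omega)+o(t)$. By submodularity and symmetry, the mean of $I_w(A',\nu_u)=I_w(A,\nu_{J'\cup\{u\}})-I_w(A,\nu_{J'})$ is at most $1/s$ times the mean of $I_w(A,\nu_{J'})$, and so at most $\psi+2\omega$. In view of the previous paragraph, Markov's inequality shows that $I_w(A',\nu_u)>\psi+100\omega$ with probability at most $0.1$.

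Altogether \eqref{eq:big} and \eqref{eq:small} hold with probability at least $0.7-o(1)$. We fix all the random choices except $u$ so that this remains true.
\end{proof}

\subsection{From Images to Progressions}

We now describe the image modulo each $u$ by a lattice of bounded rank.

\begin{lemma}\label{lm:lists}
There are $i\in\{0,\dots,d\}$, an ample set $\Omega'\subset\Omega$, and a set of integers $\cn\subset[-t^{\theta D},t^{\theta D}]$ with $\lg|\cn|\ge D(\psi-\zeta_0)$, such that the following holds. For each $u\in\Omega'$ there are a divisor $v_u$ of $u$, a lattice $L_u=L_u[1]$ of rank at most $d$, and a homomorphism $\varphi_u:L_u\to\z/v_u\z$, such that
\begin{enumerate}
\item $\cn\bmod v_u\subset\varphi_u(L_u(1))$;
\item $\lg(|L_u(1)|/v_u)\le\psi-\theta+(d+1)\zeta_i+o(1)$;
\item $\ker\varphi_u$ has no non-zero vector of norm at most $t^{0.9\zeta_{i+1}}$.
\end{enumerate}
\end{lemma}

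\begin{proof}
Let $V=A'[w]$. For $u$ satisfying \eqref{eq:small}, put $K=V\cap\ker\nu_u$. By Lemma \ref{lm:HN}(3), $K[w]=(A'\cap\ker\nu_u)[w]$, which has corank at most $d$ in $K$. So for some $i\le d$,
$$S:=K[wt^{\zeta_i}]=K[wt^{\zeta_{i+1}}].$$
Let $\Omega'$ consist of the $u$ with the most common value of $i$.

Let $S'$ be the saturation of $S$ in $V$. The subgroup $\nu_u(S')$ has order $[S':S]$, and we put $v_u=u/[S':S]$. Then $\nu_u$ induces a map $\varphi_u$ from $L=V/S'$ to $\z/v_u\z$. Its kernel is $K/S$, whose non-zero vectors have norm greater than $wt^{\zeta_{i+1}}$. Comparing $S$ with $K[w]$ at the scale $wt^{\zeta_i}$ gives $\phi_w(S)\ge\Phi_w(K)-d\zeta_i$. Therefore
$$\phi_w(L)+\lg[S':S]=\phi_w(V)-\phi_w(S)\le\psi+\zeta_0+d\zeta_i .$$
Let $L_u$ be $L$ with its norm divided by $2w\log t$. Then (3) holds. Since $L=L[w]$, (2) follows from Lemma \ref{lm:HN}(6).

Draw $x\in V$ with probability proportional to $\rho_w(\{x\})$. By \eqref{eq:tail} and a union bound, with probability at least $1/2$ we have $|x|\le w\sqrt t\log^2 t$ and the image of $x$ in every $L_u$ has norm at most $1/2$. By Lemma \ref{lm:count}, each value of $\nu(x)$ has probability at most
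$$\rho_w(V\cap\ker\nu)/\rho_w(V)\le t^{-I_w(A',\nu)+o(t)}.$$
The image $(h,y)\in\Lambda_F$ of such an $x$ has $|y|\le tY$, and there are $t^{b\lg w+o(t)}$ possibilities for $h$. By \eqref{eq:big}, a single $h$ accounts for at least $t^{D(\psi-\zeta_0)}$ values of $\nu$. We subtract one of these values from all of them. The differences are multiples of $MU_F$ of size at most $2tYM$, and we let $\cn$ be the set of quotients by $MU_F$. After dividing $\varphi_u$ by the unit $MU_F$, we get (1).
\end{proof}

The progressions $\varphi_u(L_u(1))$ are too long for Theorem \ref{thm:prog}. However, $\cn$ is nearly as large as they allow, and we use this to shorten them.

\begin{proof}[Proof of Theorem \ref{thm:res}]
The right side of Lemma \ref{lm:lists}(2) is negative. So $v_u>1$, and $v_u$ has a prime factor $p\ge\sqrt t$. Let $\lambda_u$ be the length of a shortest non-zero vector of $L_u$. Either $L_u=0$ and $\lambda_u=\infty$, or $1/v_u\le\lambda_u\ll1$. After passing to an ample subset of $\Omega'$, we have $\lambda/2\le\lambda_u\le\lambda$ for a common $\lambda$.

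Choose a minimal $T\subset\Omega'$ with $Q:=\prod_{u\in T}v_u>2t^{\theta D}$. Then $\lg Q=\theta D+O(1)$ and $(1-o(1))D\le|T|\le3\theta D$. By Lemma \ref{lm:lists},
\begin{equation}\label{eq:tight}
|\cn|\le\prod_{u\in T}|L_u(1)|\le t^{D(\psi+(d+1)\zeta_i+o(1))}\le|\cn|\,t^{D((d+2)\zeta_i+o(1))}.
\end{equation}
Since $\lg|\cn|\ge c_1D/2$, some $L_u(1)$ has at least $t^{c_1/(6\theta)}$ points. Hence $\lambda\le t^{-\eps}$. Put $k=\lceil t^{\zeta_{i+1}/2}\rceil$, and choose an integer $a\ge0$ with $t^\eps\le1/(k^a\lambda)<kt^\eps$. Then $a+1\le4\theta/\zeta_{i+1}$.

Let $\mathcal A$ be the set of integers $n$ with $|n|\le k^aQ$ that lie in $\varphi_u(L_u(1))$ modulo $v_u$ for all $u\in T$. As $|L_u(2)|\ll|L_u(1)|$, \eqref{eq:tight} gives $|\mathcal A+\cn|\le|\cn|\,t^{(d+3)\zeta_iD}$. So $\mathcal A$ is covered by at most $t^{(d+3)\zeta_iD}$ translates of $\cn-\cn$.

By the Chinese Remainder Theorem, at least $t^{\eps|T|}$ integers $n\in[0,Q)$ lie in $\varphi_u(L_u(k^{-a}))$ modulo $v_u$ for all $u\in T$. For each of them, $n,kn,\dots,k^an$ belong to $\mathcal A$. We sort these $n$ according to the translates containing their $a+1$ multiples, take the largest class, and subtract one of its elements. This gives a set $\cn'$ of diameter less than $Q$ with
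$$\lg|\cn'|\ge\eps|T|-(a+1)(d+3)\zeta_iD\ge\eps D/2,$$
such that $k^jn\in\cn+\cn-\cn-\cn$ for all $n\in\cn'$ and $0\le j\le a$.

Now take $n\in\cn'$ and any $u\in\Omega'$. We have $k^jn\equiv\varphi_u(x_j)\bmod v_u$ with $|x_j|\le4$. The vector $x_{j+1}-kx_j$ lies in $\ker\varphi_u$ and has norm at most $8k$, so it is zero. Hence $|x_0|\le4k^{-a}$. In a reduced basis of $L_u$, the coordinates of $x_0$ are $O(kt^\eps)$, and so at most $t^{2\eps}$ in absolute value.

We apply Theorem \ref{thm:prog} to $\cn'$, with one prime factor of each $v_u$, with $\ell=t^{2\eps}$ and $\delta=1/(20\theta)$, and with $\lceil3\theta D\rceil$ in place of $D$. It gives $\lg|\cn'|\le0.3\eps D+O(1)$, which is the desired contradiction.
\end{proof}

\section{Applications to Gaps}

\subsection{Random Permutations}

Let $W$ be a fixed positive integer. Let $S$ be a set of $B\asymp t$ integers which is a disjoint union of at most $W$ arithmetic progressions of difference $W$. For $\beta\in\T^B$ put
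$$\mu(\beta)=\E\,e\Big(\sum_l\beta_lh_l\Big),$$
where $(h_l)$ is a uniformly random ordering of $S$.

\begin{lemma}\label{lm:perm}
There is an absolute integer $\kappa$ with the following property. Let $\Xi\subset\T^B\setminus\{0\}$. Suppose that for no distinct $\beta,\beta'\in\Xi\cup\{0\}$ do all coordinates of $W(\beta-\beta')$ lie in one arc of length $t^{-0.55}$. Then $\sum_{\beta\in\Xi}|\mu(\beta)|^\kappa=o(1)$.
\end{lemma}

\begin{proof}
Write $\alpha=W\beta$ and $\chi(x)=\min(1,W/(B\|x\|))$, so that $|\E_{h\in S}e(xh)|\le\chi(Wx)$. Let $I$ be a set of $k$ indices. Permuting the $h_l$ with $l\in I$ does not change the distribution. We average over these permutations and apply the Cauchy--Schwarz inequality. Then we compare sampling without replacement with independent sampling, and expand the square. This gives
\begin{equation}\label{eq:per}
|\mu(\beta)|^2\le\frac{B^k}{B(B-1)\cdots(B-k+1)}\,\E_\sigma\prod_{l\in I}\chi(\alpha_l-\alpha_{\sigma(l)}),
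\end{equation}
where $\sigma$ is a random permutation of $I$. The first factor is at most $e^k$, and at most $e^{k^2/B}$ if $k\le B/2$.

Divide $\T$ into $z=\lceil t^{0.6}\rceil$ equal arcs. Let $f(\beta)$ be the minimum, over their endpoints $y$, of the number of $l$ with $\|\alpha_l-y\|>5/z$. By hypothesis $f(\beta)\ge1$ on $\Xi$. Put $Z_f=(eB/f)^f$, and note that $\max(eB,e^f)\le Z_f\le e^B$ for $1\le f\le B$.

An element of $\Xi$ with $f(\beta)=f$ is determined by $y$, the set $I$ of its $f$ exceptional indices, and the arcs containing the $\alpha_l$ with $l\in I$. For a given arc, the sum over all arcs of the largest value of $\chi$ on their difference is at most $4$. So for given $\sigma$, the sum of the product in \eqref{eq:per} over all choices of arcs is at most $4^fz^{\mathrm{cyc}(\sigma)}$, where $\mathrm{cyc}$ counts cycles. Since $\E_\sigma z^{\mathrm{cyc}(\sigma)}=\binom{z+f-1}f$, we obtain
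\begin{equation}\label{eq:L2}
\sum_{\beta\in\Xi,\ f(\beta)=f}|\mu(\beta)|^2\le z\binom Bf(4e)^f\binom{z+f-1}{f}\le Z_f^7 .
\end{equation}

We next bound a single coefficient with $f(\beta)=f$. There are two sets of indices, of sizes at least $\min(f,B/2)$ and $B/10$, whose values $\alpha_l$ are at distance at least $1/z$ from each other. This is clear if some arc contains $B/10$ of the values. Otherwise, take consecutive arcs containing between $B/10$ and $B/5$ of them, and note that their two neighbours contain at most $B/5$ more.

Let $f'=\min(f,\lfloor e^{-60}B\rfloor)$. Form $I$ from $f'$ indices of the first set and $\lceil\sqrt{f'B}\rceil$ of the second, and reveal $\sigma$ on the former one index at a time. Each value lies in the first set with conditional probability at most $\sqrt{f'/B}$, and otherwise contributes a factor at most $Wz/B\le B^{-1/3}$. So \eqref{eq:per} gives
$$|\mu(\beta)|^2\le\big(2e^9(f'/B)^{1/3}\big)^{f'}\le(f'/B)^{f'/6}\le Z_f^{-c_0}$$
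for an absolute $c_0>0$. Choose $\kappa$ with $c_0(\kappa-2)/2\ge9$. By \eqref{eq:L2}, the sum in the statement is at most $\sum_fZ_f^{-2}\le1/B$.
\end{proof}

\subsection{Covering Translates}

We can now find a covering translate early in the orbit.

\begin{theorem}\label{thm:main}
For every $\theta\ge1$ there are $\eta,c'>0$ with the following property. Let $\cb$ be an Erd\H{o}s set. Suppose that $u_n=t^{\theta+o(1)}$ uniformly for $t/K\le n\le tK$, where $\log K\asymp\sqrt{\log t}$. Then there is $x$ with $\lg x=(\theta+o(1))(1+\eta)t$ such that
$$\gap_\cb(x)\ge(1+c')\,t_x/\delta_\cb .$$
\end{theorem}

\begin{proof}
Take $\kappa$ from Lemma \ref{lm:perm}, and take $\eta,m,Y,b,c$ from Section 4. Fix $L$ so large that $\delta_L=\prod_{i\le L}(1-1/u_i)$ satisfies $(1+\eta+c)/\delta_L>(1+\eta+c/2)/\delta_\cb$. Put
$$W=u_1\cdots u_L,\qquad M=u_1\cdots u_t,\qquad x=t^4MY .$$
Then $x$ has the stated size, and $t_x=(1+\eta+o(1))t$. Let $\Omega$ consist of the $u_n$ with $t<n\le tK$ that have no prime factor below $\sqrt t$. By coprimality this condition excludes at most $\sqrt t$ of them, so $\Omega$ is ample.

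Let $S$ consist of the first $t-L+m+\lfloor ct\rfloor$ positive integers divisible by none of $u_1,\dots,u_L$. Its largest element is $H=(1+\eta+c+o(1))t/\delta_L$. For $L<l\le t$, let $\gamma_l\in[0,M)$ be congruent to $-1$ modulo $u_l$ and to $0$ modulo $M/u_l$.

Choose disjoint blocks $T_1,\dots,T_\kappa$ of $b+1$ indices in $(t/2,t]$, and disjoint sets $S_1,\dots,S_\kappa$ of $b+1$ consecutive elements of $S$. Pick $l_i\in T_i$. The numbers $g_l=W(\gamma_l-\gamma_{l_i})$ with $l\in T_i\setminus\{l_i\}$ form a frame, because $\sum_{l'}h_{l'}g_{l'}\equiv-Wh_l\bmod u_l$ and $u_l>t/2$. Theorem \ref{thm:res} gives $J\subset\Omega$ of size $m+\lfloor ct\rfloor$ that has no resonance with these $\kappa$ frames.

We assign the elements of $S$ bijectively to the moduli $u_l$ with $L<l\le t$ and the moduli $u\in J$, and call the assigned elements $h_l$ and $h_u$. Each block $T_i$ receives $S_i$ in a uniformly random order, and the other assignments are fixed arbitrarily. Let $y$ be a sum of $t$ uniform random elements of $\{1,\dots,t^2Y\}$. All these choices are independent. Put
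$$n=\sum_{L<l\le t}h_l\gamma_l+My .$$
Then $1\le n<x$, we have $W\mid n$, and $u_l\mid n+h_l$ for $L<l\le t$.

We claim that $n$ takes every value modulo $U_J$ with positive probability. By Fourier inversion, it is enough to show that $\sum|\E\,e(\xi n)|<1$, where $\xi$ runs over the non-zero elements of $U_J^{-1}\z/\z$. Those with $\|\xi M\|>1/(tY)$ have $|\E\,e(\xi My)|\le t^{-t}$. Since $U_J\le t^{t/2}$, they contribute $o(1)$. For the other $\xi$ and each $i$, the vectors $\beta=(\xi\gamma_l)_{l\in T_i}$ are distinct and non-zero and satisfy the hypothesis of Lemma \ref{lm:perm}. Indeed, a failure would make some $\xi$ or $\xi-\xi'$ a resonance. By H\"older's inequality over the $\kappa$ blocks, these $\xi$ also contribute $o(1)$.

So some outcome has $u\mid n+h_u$ for all $u\in J$. None of $n+1,\dots,n+H$ is then $\cb$-free. Hence $\gap_\cb(x)\ge H$, and we may take $c'=c/3$.
\end{proof}

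\begin{proof}[Proof of Theorem \ref{thm:good}]
Let $K$ be a large integer and $N=\lfloor\log K\rfloor$. As $j$ runs from $N$ to $3N$, the quantity $\log u_{K^j}$ increases by $O(N\log K)$. So there is $j\in(N,3N)$ with $\log u_{K^{j+1}}-\log u_{K^{j-1}}=O(\log K)$. Put $t=K^j$, so that $\log K\asymp\sqrt{\log t}$. Along a subsequence of these $t$, the number $\lg u_t$ tends to some $\theta\ge1$. Theorem \ref{thm:main} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqfree}]
Let $u_n$ be the $k$-th power of the $n$-th prime. Then $\delta_\cb=1/\zeta(k)$ and $t_x\sim\log x/(k\log\log x)$. The hypothesis of Theorem \ref{thm:main} holds with $\theta=k$ along all integers $t$. It gives points $x(t)$ with $\log x(t+1)\sim\log x(t)$. Since $\gap_\cb$ is non-decreasing, the bound extends to all large $x$, with any $c_k<c'\zeta(k)/k$.
\end{proof}

\begin{remark}
The gain is small because the shortening step needs \eqref{eq:tight}, which we obtain only when $U_J$ is a very small power beyond $Y$. Whether squarefree gaps reach the constant $\pi^2/6$, as asked in \cite{Jiang}, remains open.
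\end{remark}

\end{document}
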